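\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\def\Sym{\operatorname{Sym}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\N{{\mathcal N}}
\def\M{{\mathcal M}}
\def\e{\mathfrak{e}}
\def\s{\mathfrak{s}}
\def\f{\mathfrak{f}}
\def\ii{\mathrm{i}}
\def\tR{\widetilde{R}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[Nodal curves on blow-ups of $\Sym^2(E)$]{Existence of nodal curves on blow-ups of the symmetric square of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tR$ be a general blow-up of the symmetric square of an arbitrary elliptic curve. We determine all nonempty Severi varieties of $\tR$ in classes of positive anticanonical degree. For big and nef classes of anticanonical degree zero (with the elliptic curve general in some cases), and for an asymptotically optimal range of classes of negative anticanonical degree, we prove that a regular component exists exactly when the expected dimension is nonnegative.
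\end{abstract}

\maketitle

\section{Introduction}

Given a smooth complex projective surface $S$, a class $\xi\in{\rm Num}(S)$ and an integer $\delta\geq 0$, the \emph{Severi variety} $V^\xi_\delta(S)$ consists of the irreducible curves of class $\xi$ whose singularities are exactly $\delta$ nodes. These curves have geometric genus $p_a(\xi)-\delta$, and the \emph{expected dimension} of $V^\xi_\delta(S)$ is
\[ -K_S\cdot\xi+p_a(\xi)-\delta-1. \]
We call such a curve \emph{regular} if $h^1(\N_\varphi)=0$, where $\N_\varphi$ is the normal bundle of the map $\varphi$ from its normalization to $S$. A component containing a regular curve is called regular. It is generically smooth of the expected dimension.

The first question about these varieties is whether they are empty. After Severi's solution for the plane, it has been studied for instance on blown-up planes \cite{GLS}, on $K3$ surfaces \cite{chen} and on abelian surfaces \cite{KL}. Among ruled surfaces over an elliptic curve $E$, Severi varieties of $E\times\PP^1$ are treated in \cite{Bu}, and those of the Atiyah surface in \cite{CCZ}. The latter paper shows that nodality is a real issue in low anticanonical degree, as triple points may persist along entire families of elliptic curves.

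We are concerned with the blow-up $\tR$ of $R=\Sym^2(E)$ at $n\geq0$ general points. Let $\s$, $\f$ and $\e_1,\ldots,\e_n$ be the classes of a minimal section of $R$, of a fiber, and of the exceptional curves. For a line bundle $L$ of class
\[ \xi=\alpha\s+\beta\f-\textstyle\sum_{i=1}^n\gamma_i\e_i \]
we set
\[ \ell=\alpha+2\beta,\qquad k=-K_{\tR}\cdot L=\ell-\textstyle\sum\gamma_i . \]
We say that $L$ is \emph{admissible} if $\alpha\geq1$ and $0\leq\gamma_i\leq\alpha$ for all $i$. The word ``general'' refers to a dense Zariski open set, which may depend on $\xi$.

Ciliberto, Dedieu, Galati and Knutsen \cite[Thm.~1.1]{CDGK} proved that $V^\xi_\delta(\tR)\neq\emptyset$ for $0\leq\delta<p_a(L)$ when $L$ is admissible and
\begin{equation}\label{eq:old}
E\text{ is general},\qquad \beta\geq0,\qquad \textstyle\sum\gamma_i\leq\alpha+\beta,\qquad k\geq4 .
\end{equation}
Under the same hypotheses they obtained a version with tangency conditions for odd $\alpha$, which they applied to Enriques surfaces \cite{CDGK2}. Our first result removes the first three conditions in \eqref{eq:old} and weakens the last one to $k>0$. This gives a complete answer in positive anticanonical degree.

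\begin{thm}\label{thm:pos}
Let $E$ be any elliptic curve. Assume that $k>0$ and that $\xi$ is none of the classes $\f$, $\e_i$, $\f-\e_i$. Then $V^\xi_\delta(\tR)$ is nonempty if and only if $L$ is admissible and $\delta<p_a(L)$. In this case it is smooth of pure dimension $k+p_a(L)-\delta-1$.
\end{thm}

Our second result concerns $k\leq0$. The expected dimension is $\chi(L)-\delta$, where
\begin{equation}\label{eq:chi}
2\chi(L)=(\alpha+1)\ell-\textstyle\sum\gamma_i(\gamma_i+1).
\end{equation}

\begin{thm}\label{thm:neg}
Let $E$ be any elliptic curve and let $L$ be admissible. Assume one of the following.
\begin{itemize}
\item[(a)] $k=0$ and $L^2>0$. If at most two of the $\gamma_i$ differ from both $0$ and $\alpha$, assume also that $E$ is general.
\item[(b)] $k<0$ and, with $m=\max\gamma_i$, one has $\ell>7m$ and
\begin{equation}\label{eq:range}
\textstyle\sum\gamma_i(\gamma_i+1)\leq(\alpha-m)(\ell-7m).
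\end{equation}
\end{itemize}
Then $V^\xi_\delta(\tR)$ has a regular component if and only if its expected dimension is nonnegative, that is, $\delta\leq\chi(L)$.
\end{thm}

The range of $\delta$ is optimal in both theorems. By \eqref{eq:chi}, no regular component exists unless $\sum\gamma_i(\gamma_i+1)\leq(\alpha+1)\ell$, so \eqref{eq:range} is asymptotically optimal as $m/\alpha$ and $m/\ell$ tend to zero. For comparison, the criterion \cite[Cor.~4.2]{KT} for curves with ordinary multiple points on arbitrary surfaces loses a factor $2$ asymptotically, and does not reach the maximal number of nodes.

The hypothesis $k>0$ in Theorem \ref{thm:pos} cannot be weakened: there are big and nef classes with $k=0$ whose Severi varieties have superabundant components (Example \ref{ex:super}). For $k<0$, a nonnegative expected dimension is in general neither necessary nor sufficient for nonemptiness (Example \ref{ex:empty}). We also answer \cite[Question~1.2]{CDGK} on irreducibility in the negative (Example \ref{ex:red}). We do not obtain a full classification for $k<0$, and the following is left open.

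\begin{question}
Is there a constant $c$ such that the two inequalities involving $m$ in Theorem \ref{thm:neg}(b) can be replaced by $\alpha,\ell\geq cm$?
\end{question}

As in \cite{CDGK}, we move the blown-up points onto a numerically anticanonical curve $T\subset R$. Instead of degenerating $R$, we then write down elliptic curves as products of Jacobi functions. Their singularities are read off from conjugate sections over an isogenous curve, a point of view also taken in \cite{CCZ}. For $k<0$ we repeatedly attach \'etale covers of $T$ and move points off $T$. This is a version for nodal curves of Hirschowitz's Horace method \cite{Hi}, in the spirit of \cite{CH}. \'Etale covers of a fixed elliptic curve appear in limits of nodal curves already in \cite{Bu}.

In \S\ref{sec:prel} we describe $R$ and reduce the case $k\geq0$ to Proposition \ref{prop:key}. This is proved in \S\ref{sec:key}, using the functions studied in \S\ref{sec:fun}. The gluing construction occupies \S\ref{sec:glue}, and Theorem \ref{thm:neg}(b) is deduced from it in \S\ref{sec:neg}. The examples are in \S\ref{sec:ex}.

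\section{The symmetric square as a quotient of $\CC\times\PP^1$}\label{sec:prel}

Write $E=\CC/\Lambda$ with $\Lambda=\ZZ+\ZZ\tau$ and $\Im\tau>0$. The map $(a,\pm b)\mapsto\{a+b,a-b\}$ identifies $R$ with the quotient of $E\times(E/\pm1)$ by the diagonal action of $E[2]$. This group acts faithfully on $E/\pm1\simeq\PP^1$. Taking $x=2a$ and a suitable coordinate $w$ on $\PP^1$, we get the classical description
\[ R=(\CC\times\PP^1)/\Lambda,\qquad (x,w)\sim(x+1,-w)\sim(x+\tau,1/w). \]
The ruling $\pi:R\to E$ is given by $x$.

Let $T\simeq\CC/(\ZZ+2\tau\ZZ)$ be the image of $\{w=0\}$, which is also the image of $\{w=\infty\}$. This is the curve $T$ of \cite[\S2]{CDGK}. The form $dx\wedge dw/w$ is $\Lambda$-invariant up to sign, so $T\equiv-K_R\equiv2\s-\f$. The normal bundle $\N_{T/R}$ is flat with monodromy $-1$ along the period $1$, hence nontrivial of degree zero. The function $w^2+w^{-2}$ defines the elliptic pencil $|2T|=|-2K_R|$. From $\s^2=\s\cdot\f=1$ we get
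\[ T\cdot(\alpha\s+\beta\f)=\ell,\qquad L^2=\alpha k+\textstyle\sum\gamma_i(\alpha-\gamma_i). \]

We will use the following standard facts (see \cite{ser}, \cite{DS} and \cite[Prop.~2.2]{CDGK}).

\begin{prop}\label{prop:std}
Let $[C]\in V^\xi_\delta(S)$. If $-K_S\cdot\xi>0$, then $C$ is regular. If $C$ is regular, then:
\begin{itemize}
\item[(i)] $V^\xi_\delta(S)$ is smooth of the expected dimension at $[C]$;
\item[(ii)] the nodes of $C$ can be smoothed independently, and $V^\xi_{\delta'}(S)$ contains regular curves for all $0\leq\delta'\leq\delta$;
\item[(iii)] $C$ deforms to a regular $\delta$-nodal curve on the general member of any smooth projective family with irreducible base in which $S$ and the class $\xi$ vary.
\end{itemize}
\end{prop}

The next result extends \cite[Prop.~2.3]{CDGK}.

\begin{prop}\label{prop:key}
Let $\tR$ be the blow-up of $R$ at general points $y_1,\ldots,y_n$ of $T$. Let $L$ be admissible, and assume either that $k>0$ or that hypothesis (a) of Theorem \ref{thm:neg} holds. Then $\xi$ is the class of a regular nodal curve $C$ of geometric genus one.

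If moreover $k=0$, all $\gamma_i<\alpha$, and at least three $\gamma_i$ are nonzero, then $C$ can be chosen disjoint from the strict transform of $T$ and meeting each $\e_i$ in $\gamma_i$ distinct points.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:pos} and \ref{thm:neg}(a)]
Let $C\subset\tR$ be an irreducible curve of class $\xi$. If $C$ lies in a fiber, then $\xi$ is $\f$, $\e_i$ or $\f-\e_i$. Otherwise $C$ dominates $E$, so it has positive geometric genus, and
\[ \alpha=C\cdot\f\geq1,\qquad\gamma_i=C\cdot\e_i\geq0,\qquad\alpha-\gamma_i=C\cdot(\f-\e_i)\geq0. \]
This proves necessity in Theorem \ref{thm:pos}. Everything else follows from Propositions \ref{prop:std} and \ref{prop:key}, since $\chi(L)=p_a(L)-1$ when $k=0$.
\end{proof}

\section{A family of elliptic functions}\label{sec:fun}

Fix $\alpha\geq1$. Put $q=e^{2\pi\ii\tau/\alpha}$ and $z=e^{2\pi\ii x/\alpha}$, and consider the quotient of Jacobi theta functions
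\begin{equation}\label{eq:h}
h(x)=2q^{1/4}\sin\frac{\pi x}{\alpha}\,\prod_{j\geq1}\frac{(1-q^{2j}z)(1-q^{2j}z^{-1})}{(1-q^{2j-1}z)(1-q^{2j-1}z^{-1})}.
\end{equation}
It is odd and satisfies $h(x+\alpha)=-h(x)$ and $h(x+\tau)=1/h(x)$. Its divisor on the elliptic curve
\[ A=\CC/(\alpha\ZZ+2\tau\ZZ) \]
is $[0]-[\tau]$. For $0\leq\gamma\leq\alpha$ and $a\in\ZZ$ define
\[ u_\gamma(x)=\prod_{j=0}^{\gamma-1}h\Big(x+j-\frac{\gamma-1}2\Big),\qquad F_{\gamma,a}(x)=\frac{u_\gamma(x+a)}{u_\gamma(x)}. \]
Then $F_{\gamma,a}$ is a meromorphic function on $A$. Up to sign, it depends only on the class of $a$ in the subgroup $G=\ZZ/\alpha\ZZ$ of $A$. It is the constant $\pm1$ if $\gamma\in\{0,\alpha\}$. Since $u_\gamma(-x)=(-1)^\gamma u_\gamma(x)$, we have
\begin{equation}\label{eq:sym}
F_{\gamma,a}(x+\tau)=1/F_{\gamma,a}(x),\qquad F_{\gamma,a}\circ\iota_a=F_{\gamma,a},
\end{equation}
where $\iota_a(x)=\tau-a-x$. All zeros and poles of $F_{\gamma,a}$ lie in the finite image $\Omega\subset A$ of $\frac12\ZZ+\tau\ZZ$.

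\begin{lemma}\label{lem:F}
Let $0<\gamma<\alpha$, and let $a,b\in\{1,\ldots,\alpha-1\}$ be distinct.
\begin{itemize}
\item[(i)] $F_{\gamma,a}$ is nonconstant, and is invariant under at most two translations of $A$.
\item[(ii)] The forms $d\log F_{\gamma,a}$ and $d\log F_{\gamma,b}$ are linearly independent over $\CC$.
\item[(iii)] $F_{1,a}:A\to\PP^1$ is the quotient by $\iota_a$, and $F_{1,a},F_{1,b}$ generate the function field of $A$.
\end{itemize}
The assertions not involving $b$ hold also for $\alpha=2$.
\end{lemma}

\begin{proof}
The divisor of $u_\gamma$ is $I-(\tau+I)$, where $I$ is an \emph{arc}, that is, a set of consecutive elements in a coset of $G$. A nonempty proper arc is not preserved by any nonzero element of $G$. The zeros of $F_{\gamma,a}$ lie in two cosets of $G$ differing by $\tau$, and those in the first coset form the nonempty proper arc $(I-a)\setminus I$. Hence the group of translations preserving $F_{\gamma,a}$ lies in $G\cup(\tau+G)$ and meets $G$ trivially. This proves (i).

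The nonzero residues of the forms in (ii) are $\pm1$. A linear relation would thus give $\mathbf 1_{I-a}-\mathbf 1_I=\pm(\mathbf 1_{I-b}-\mathbf 1_I)$ for the indicator functions. This forces $I-a=I-b$ or $I-a=I$, which is impossible. Finally, (iii) holds because $F_{1,a}$ has degree two and $\iota_a\neq\iota_b$.
\end{proof}

Now let $r\geq1$, let $\gamma_1,\ldots,\gamma_r\in\{1,\ldots,\alpha-1\}$ and $t=(t_1,\ldots,t_r)\in\CC^r$, and set
\[ \Phi_a(x)=\prod_{i=1}^rF_{\gamma_i,a}(x-t_i). \]
The nodality of our curves will follow from the property:
\begin{itemize}
\item[(N)] \emph{the functions $\Phi_a^2-1$, for $0<a<\alpha$, have only simple zeros, and no two of them have a common zero.}
\end{itemize}

\begin{lemma}\label{lem:any}
Let $\tau$ be arbitrary and $t$ general. If $r\geq3$, or if some $\gamma_i$ equals $1$, then {\rm(N)} holds. If $r\geq2$, no zero of $\Phi_a^2-1$ lies in any of the sets $t_i+\Omega$.
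\end{lemma}

\begin{proof}
Suppose first that $r=1$ and $\gamma_1=1$. We may take $t_1=0$. The function $\Phi_a^2=h(x+a)^2/h(x)^2$ has degree four, and it equals $1$ at the four distinct points of $A$ with $2x=-a$. This gives (N).

Let $r\geq2$. Let $D_a\subset A^r$ be the locally closed hypersurface defined by
\[ F_{\gamma_i,a}(x_i)\in\CC^*\ \text{ for all }i,\qquad \textstyle\prod_iF_{\gamma_i,a}(x_i)^2=1. \]
As the factors are nonconstant, any $r-1$ of the coordinates are independent on each component of $D_a$. Moreover, the scheme $D_a$ is smooth away from the finite set where all $F'_{\gamma_i,a}(x_i)$ vanish.

The curve $A_t=\{(x-t_1,\ldots,x-t_r)\mid x\in A\}$ is a general fiber of the quotient of $A^r$ by the diagonal. So it misses any given subvariety of codimension at least two. In particular, each of its points has at most one coordinate in $\Omega$, and hence the zeros of $\Phi_a^2-1$ are the points of $A_t\cap D_a$. For the same reason, these points have no coordinate in $\Omega$. By generic smoothness $A_t$ is transverse to $D_a$, so the zeros are simple. It remains to show that $A_t$ misses every $(r-1)$-dimensional component $Z$ of $D_a\cap D_b$, for $a\neq b$.

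Assume $r\geq3$. At a general point of $Z$, the two forms $\sum_id\log F_{\gamma_i,c}(x_i)$, for $c=a,b$, vanish on the tangent hyperplane to $Z$. They are therefore proportional, so that
\[ \frac{d\log F_{\gamma_1,a}}{d\log F_{\gamma_1,b}}(x_1)=\frac{d\log F_{\gamma_2,a}}{d\log F_{\gamma_2,b}}(x_2). \]
Since $x_1$ and $x_2$ are independent on $Z$, both sides are constant, contradicting Lemma \ref{lem:F}(ii). Hence there is no such $Z$.

Assume finally $r=2$ and $(\gamma_1,\gamma_2)=(\gamma,1)$. By Lemma \ref{lem:F}(iii), the curve $Z$ lies in the graph of a nonconstant morphism $\psi:A\to A$, $\psi(x)=\mu x+\nu$, with
\[ F_{1,c}\circ\psi=\pm1/F_{\gamma,c}\qquad(c=a,b). \]
Lemma \ref{lem:F}(i) gives $|\mu|^2=\deg\psi\leq2$. By \eqref{eq:sym} and Lemma \ref{lem:F}(iii), $\psi$ commutes with translation by $\tau$. They also show that $\psi\circ\iota_a$ is either $\psi$ or $\iota_a\circ\psi$, and the first case is excluded because $\mu\neq0$. Thus $\psi$ commutes with $\iota_a$, and likewise with $\iota_b$. The quotient $F_{\gamma,a}(x)/F_{\gamma,b}(x)=F_{\gamma,a-b}(x+b)$ is invariant under $\iota_{a+b}$, and the same argument shows that $\psi$ commutes with $\iota_{a+b}$.

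Composing these involutions, we see that $\psi$ commutes with the translations by $a$ and $b$. So $\mu-1$ kills the six points of $\{0,a,b\}+\{0,\tau\}$. But $|\mu-1|^2\leq(1+\sqrt2)^2<6$, whence $\mu=1$. Thus $Z$ lies in one translate of the diagonal, and the general $A_t$ misses it.
\end{proof}

For the remaining cases we use a real elliptic curve.

\begin{lemma}\label{lem:real}
Let $r\geq1$ and let $Y$ be a large real number. Then {\rm(N)} holds for all $(\tau,t)$ in a neighborhood of $(\ii Y,0)$.
\end{lemma}

\begin{proof}
Take $\tau=\ii Y$ and $t=0$. For $0<\gamma,a<\alpha$, consider
\[ \Psi(x)=\frac{u_\gamma(x+a/2)}{u_\gamma(x-a/2)}\quad\text{on}\quad Q=\{0\leq\Re x\leq\alpha/2,\ |\Im x|\leq Y/2\}. \]
As $h$ is real, $|u_\gamma|$ is invariant under $x\mapsto-\bar x$ and $x\mapsto\alpha-\bar x$. It equals $1$ on the lines $\Im x=\pm Y/2$, where $\bar x=x\mp\tau$. Hence $|\Psi|=1$ on $\partial Q$.

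In the strip $|\Im x|\leq Y/2$ the function $u_\gamma$ has no poles. Its zeros there are simple, and are the points of $\frac{\gamma-1}2+\ZZ$ at distance at most $\frac{\gamma-1}2$ from $\alpha\ZZ$. For $x\in[0,\alpha/2]$, the point $x-a/2$ is at least as close to $\alpha\ZZ$ as $x+a/2$ is. So $\Psi$ has no zero in $Q$, and the maximum principle applied to $1/\Psi$ gives $|\Psi|>1$ in the interior of $Q$.

We have $\Psi(-x)=\Psi(x+\tau)=1/\Psi(x)$, and the four rectangles $\pm Q$, $\tau\pm Q$ tile $A$. Thus $|\Psi|>1$ inside two of them and $|\Psi|<1$ inside the other two, independently of $\gamma$. This has two consequences. First, no zero of a factor of $\Phi_a$ is a pole of another factor. So the maps $\Phi_a:A\to\PP^1$ vary holomorphically with $(\tau,t)$ near $(\ii Y,0)$, and it suffices to prove (N) at that point. Second, the set $\{|\Phi_a|=1\}$ is exactly the grid formed by the lines
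\[ 2\Re x+a\in\alpha\ZZ\qquad\text{and}\qquad\Im x\in Y/2+Y\ZZ . \]
At a critical point of $\Phi_a$ this level set would be singular. Hence a zero of $\Phi_a^2-1$ is simple unless it is a vertex of the grid.

We now look at the horizontal lines. By \eqref{eq:sym} it is enough to consider the points $x+\tau/2$ with $x$ real. As $Y\to\infty$ we have $q\to0$, and \eqref{eq:h} gives, uniformly in $x$,
\[ h(x+\tau/2)=\ii\exp\Big(-\frac{\pi\ii x}\alpha-2\ii q^{1/2}\sin\frac{2\pi x}\alpha+O(q)\Big). \]
Therefore
\[ \Phi_a(x+\tau/2)=\zeta_a\exp\Big(-\ii\,c_a\,q^{1/2}\cos\frac{\pi(2x+a)}\alpha+O(q)\Big), \]
where $\zeta_a$ is a root of unity independent of $Y$, and
\[ c_a=4\sin\frac{\pi a}\alpha\,\sum_i\frac{\sin(\pi\gamma_i/\alpha)}{\sin(\pi/\alpha)}>0. \]
If $Y$ is large and $\Phi_a(x+\tau/2)^2=1$, the cosine must be $O(q^{1/2})$, so $2x+a$ is within $1/4$ of $\alpha/2+\alpha\ZZ$. In particular no vertex of the grid is a zero of $\Phi_a^2-1$. Moreover a zero of $\Phi_a^2-1$, whether on or off the horizontal lines, determines $a$ modulo $\alpha$. This proves (N).
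\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Set $\gamma_{n+1}=\cdots=\gamma_{n+k}=1$, so that $\sum_{i=1}^{n+k}\gamma_i=\ell\equiv\alpha\pmod 2$. Choose $t_1,\ldots,t_{n+k}\in\CC$ such that the points
\[ y_i=\big(t_i+\tfrac{\gamma_i-1}2,\,0\big)\in T \]
lie in distinct fibers of $\pi$, and put
\begin{equation}\label{eq:u}
u(x)=\prod_{i}u_{\gamma_i}(x-t_i).
\end{equation}
Then $u(x+\alpha)=(-1)^\alpha u(x)$ and $u(x+\tau)=1/u(x)$. So $x\mapsto(x,u(x))$ defines a morphism to $R$ from
\[ E'=\CC/(\alpha\ZZ+\tau\ZZ). \]
Its composition with $\pi$ is \'etale of degree $\alpha$. The pull-back of $T$ is reduced, and consists of $\gamma_i$ points over each $y_i$. Hence the morphism lifts to an immersion $\varphi:E'\to\tR$, where $\tR$ is the blow-up at $y_1,\ldots,y_n$, and $C=\varphi_*E'$ has class $\xi$.

Locally over $E$, the branches of $C$ are the graphs of
\[ w_a(x)=(-1)^au(x+a),\qquad a\in G. \]
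\emph{The intersection multiplicity on $\tR$ of the branches $w_a$ and $w_b$ over a point $x_0$ is the order of $x_0$ as a zero of $w_a/w_b-1$.} This is clear if $w_a(x_0),w_b(x_0)\in\CC^*$. If both vanish, the branches pass through some $y_i$ with $\gamma_i\geq2$, so $i\leq n$, and one uses the chart $(x,w/(x-x_0))$ of the blow-up. The case of two poles is symmetric. In all other cases the branches do not meet, and $w_a/w_b$ takes the value $0$ or $\infty$.

If $\alpha=1$, then $C$ is a section, hence smooth. Let $\alpha\geq2$, and form the functions $\Phi_a$ from the $r$ indices $i\leq n+k$ with $0<\gamma_i<\alpha$. We have $r\geq1$, since $k>0$ or $L^2>0$. The other indices contribute only signs, so
\[ w_a(x)/w_b(x)=\pm\Phi_{a-b}(x+b). \]
Thus (N) implies that the branches are distinct and pairwise transverse, and that no three are concurrent. In other words, $C$ is then an irreducible nodal curve with normalization $E'$. If $k>0$ or $r\geq3$, property (N) holds for every $\tau$ and general $t$ by Lemma \ref{lem:any}. Otherwise it holds on a nonempty analytic open set of pairs $(\tau,t)$ by Lemma \ref{lem:real}.

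If $k>0$, the curve $C$ is regular. If $k=0$, it is disjoint from the strict transform of $T$, outside which $dx\wedge dw/w$ has neither zeros nor poles on $\tR$. This form is invariant under the period $\alpha$ and changes sign under $\tau$. Hence $\N_\varphi\simeq\varphi^*\omega_{\tR}^{-1}$ is a nontrivial line bundle of order two, and $C$ is again regular. The first assertion now follows, using Proposition \ref{prop:std}(iii) to pass to general points of $T$ and, where required, to general $E$.

In the situation of the second assertion, a node of $C$ on $\e_i$ would give a zero of some $\Phi_a^2-1$ in $t_i+\Omega$. This is excluded by Lemma \ref{lem:any}. As all branches of $C$ are transverse to the fibers, $C$ meets $\e_i$ in $\gamma_i$ distinct points. \qed

\section{Attaching \'etale covers of $T$}\label{sec:glue}

In this section $E$ is arbitrary, $n$ and $\ell>0$ are fixed, and we work on $R$ itself. A singularity is \emph{ordinary} if its branches are smooth and pairwise transverse.

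Let $\varphi:C\to R$ be an unramified morphism from a projective nodal curve, with normal bundle $\N_\varphi=\omega_C\otimes\varphi^*\omega_R^{-1}$. The first order deformations of $(C,\varphi)$ form the space $H^0(\N_\varphi)$, and the obstructions lie in $H^1(\N_\varphi)$ (see, e.g., \cite{GHS}). Let $D$ be a finite set of smooth points of $C$ with $H^1(\N_\varphi(-D))=0$. Then $H^1(\N_\varphi)=0$ and $H^0(\N_\varphi)\to\N_\varphi|_D$ is onto. So the deformation space of $(C,D,\varphi)$ is smooth, and evaluation at $D$ is a submersion. Thus:
\begin{itemize}
\item[($\dagger$)] \emph{every small holomorphic motion of the images of the points of $D$ is induced by a deformation of $(C,D,\varphi)$.}
\end{itemize}

\begin{defn}
Let $\gamma=(\gamma_1,\ldots,\gamma_n)\in\ZZ_{\geq0}^n$ and $J\subset\{1,\ldots,n\}$. The triple $(\alpha,\gamma,J)$ is \emph{realized} if there are distinct points $y_1,\ldots,y_n\in R$, with $y_i\in T$ exactly for $i\in J$, and an irreducible curve $\Gamma\subset R$ with $\Gamma\cdot\f=\alpha$ and $\Gamma\cdot T=\ell$, such that:
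\begin{itemize}
\item[(R1)] $\Gamma$ has an ordinary point of multiplicity $\gamma_i$ at each $y_i$, and only nodes elsewhere;
\item[(R2)] the normalization $\varphi:C\to\Gamma\subset R$ has genus $1+\sum\gamma_i-\ell$, and $H^1(\N_\varphi(-D))=0$, where $D=\varphi^{-1}\{y_1,\ldots,y_n\}$;
\item[(R3)] the singularities of $\Gamma\cup T$ are ordinary, and are nodes away from the $y_i$.
\end{itemize}
\end{defn}

Conditions (R1) and (R2) imply that the strict transform of $\Gamma$ on the blow-up at the $y_i$ is a regular nodal curve, in a Severi variety of expected dimension zero.

\begin{lemma}\label{lem:base}
{\rm(i)} If $(\alpha,\gamma,J)$ is realized and $J'\subset J$, then $(\alpha,\gamma,J')$ is realized.

{\rm(ii)} Assume that $\sum\gamma_i=\ell\equiv\alpha\pmod2$, that all $\gamma_i<\alpha$, and that at least three $\gamma_i$ are nonzero. Then $(\alpha,\gamma,J)$ is realized for every $J$.
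\end{lemma}

\begin{proof}
(i) Let $i\in J$, and take local coordinates $(x,w)$ centered at $y_i$ with $T=\{w=0\}$. Use ($\dagger$) to move $y_i$ to $(0,\epsilon)$, keeping the other points fixed. Conditions (R1) and (R2) persist. The branches through $y_i$ become $x=b_j(\epsilon)(w-\epsilon)+O((w-\epsilon)^2)$, with the $b_j(0)$ distinct. For small $\epsilon\neq0$ they meet $T$ transversely at distinct points, so (R3) persists too.

(ii) For $J=\{1,\ldots,n\}$ this is the second assertion of Proposition \ref{prop:key}. Then apply (i).
\end{proof}

\begin{prop}\label{prop:glue}
Let $(\alpha,\gamma,J)$ be realized and let $P\subset J$ have three elements. Let $d\geq1$, and let $c=(c_1,\ldots,c_n)$ be integers with $0\leq c_i\leq d$, such that $c_i=1$ for $i\in P$ and $c_i=0$ for $i\notin J$. If
\[ \textstyle\sum_{i\in J}(\gamma_i+c_i)<\ell, \]
then $(\alpha+2d,\gamma+c,J\setminus P)$ is realized.
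\end{prop}

\begin{proof}
\emph{Step 1: a reducible curve.} Write $|c|=\sum c_i$. Let $\rho:T'\to T$ be a connected \'etale cover of degree $d$, and set $\N=\rho^*\N_{T/R}$. Let $D'\subset T'$ consist of $c_i$ points over each $y_i$, $i\in J$.

The curve $\Gamma$ meets $T$ transversely in at least $|c|+1$ points other than the $y_i$. Choose $|c|$ of them, and let $B\subset T'$ consist of one point over each. We may assume that the degree zero bundle $\N(B-D')$ is nontrivial, since exchanging one chosen point for a spare one changes this bundle.

Glue $T'$ to $C$ along $B$. We obtain a nodal curve $C_0$ of arithmetic genus $g(C)+|c|$, and an unramified morphism $\varphi_0:C_0\to R$ of class $\Gamma+dT$. The exact sequence
\[ 0\longrightarrow\N_\varphi(-D)\longrightarrow\N_{\varphi_0}(-D-D')\longrightarrow\N(B-D')\longrightarrow0 \]
shows that $H^1(\N_{\varphi_0}(-D-D'))=0$.

For $i\in P$, choose an arc $y_i(\epsilon)$ starting at $y_i$ whose velocity has general normal component $\lambda_i\in\N_{T/R}|_{y_i}$. For $i\notin P$, set $y_i(\epsilon)=y_i$ and $\lambda_i=0$. By ($\dagger$) there is a deformation $\varphi_\epsilon:C_\epsilon\to R$ sending all marked points over $y_i$ to $y_i(\epsilon)$.

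\emph{Step 2: the first order deformation of $T'$.} The derivative of $\varphi_\epsilon$ at $\epsilon=0$ restricts to a section $v$ of $\N_{\varphi_0}|_{T'}=\N(B)$. It takes the value $\lambda_i$ at the points of $D'$ over $y_i$. Let $D''$ be the part of $D'$ lying over the $y_i$ with $i\notin P$. Then $v$ is a section of the degree three bundle $\M=\N(B-D'')$. Since $\N(B-D')$ is nontrivial, evaluation of $H^0(\M)$ at the three points of $D'\setminus D''$ is an isomorphism. Hence \emph{$v$ is a general section of $\M$}.

View $v$ as a meromorphic section of $\N$, that is, as a $d$-valued meromorphic section of $\N_{T/R}$. Any two points of $T'$ impose independent conditions on $H^0(\M)$. So do any three points in a fiber of $\rho$, except in finitely many fibers, because the deck transformations are translations. Let $\Xi\subset T$ be a finite set containing the images of these fibers, the set $\Gamma\cap T$, and the $y_i$ with $i\in J$. By the generality of $v$:
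\begin{itemize}
\item[(1)] $v$ has a pole at every point of $B$;
\item[(2)] in each fiber over $\Xi$, the values of $v$ at the points outside $B\cup D''$ are nonzero and distinct, and so are its derivatives at the points of $D''$;
\item[(3)] over $T\setminus\Xi$, the $d$ branches of $v$ and the zero section are pairwise transverse, and no three are concurrent.
\end{itemize}
Indeed, (1) and (2) exclude finitely many hyperplanes of $H^0(\M)$. As for (3), over any point of $T\setminus\Xi$ the meeting of two of these $d+1$ branches is a nontrivial linear condition on $v$, so transversality follows from Bertini's theorem. The meeting of three of them is a condition of codimension two, so it occurs over no point.

\emph{Step 3: the singularities for small $\epsilon\neq0$.} Let $\Gamma_\epsilon$ be the image of $\varphi_\epsilon$. Away from a neighborhood of $T$ it has the same singularities as $\Gamma$. By compactness, it suffices to examine it near each $p\in T$. Take coordinates $(x,w)$ centered at $p$ with $T=\{w=0\}$. The preimage under $\varphi_0$ of a small neighborhood of $p$ has three kinds of connected components.

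A disc in $T'$ deforms to a graph $w=\epsilon V(x,\epsilon)$, where $V(x,0)$ is a branch of $v$. We call these graphs, and $T$ itself, \emph{horizontal} branches. In the coordinates $(x,w/\epsilon)$ they converge to the branches of $v$ and the zero section. If $p\notin\Xi$, they form only nodes, by (3). If $p\in\Xi$, they are disjoint by (2), with one exception: for $p=y_i$ with $i\notin P$, the $c_i$ marked branches and $T$ all pass through $y_i$, are pairwise transverse there, and meet nowhere else. For $p=y_i$ with $i\in P$, exactly one horizontal branch passes through $y_i(\epsilon)$, namely the marked one.

A disc in $C$ occurs only if $p\in\Xi$. It deforms to a smooth branch transverse to all horizontal ones. There are several such discs only if $p=y_i$, and then their deformations meet one another only at $y_i(\epsilon)$, transversely.

A neighborhood of a node of $C_0$ occurs only if $p\in\rho(B)$. There is then just one, and no disc in $C$. Choosing $x$ so that $\Gamma=\{x=0\}$, its image deforms to a curve $xw=\epsilon U(x,w,\epsilon)$, and $U(0,0,0)\neq0$ by (1). So the node is smoothed. Near $p$ this curve misses all horizontal branches, since $w/\epsilon$ is bounded on them.

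It follows that $C_\epsilon$ is smooth and connected, that $\varphi_\epsilon$ is birational onto $\Gamma_\epsilon$, and that (R1) and (R3) hold with multiplicities $\gamma_i+c_i$ at the points $y_i(\epsilon)$. Condition (R2) follows from Step 1 and semicontinuity.
\end{proof}

\begin{remark}\label{rem:small}
If $d=1$ and $J=P$ has one or two elements, the same construction gives a curve satisfying (R1) and (R2). Indeed, $v$ is now a general section of $\N_{T/R}(B)$ and has a single branch, so only (1) is needed to obtain (R1). Property (1) holds because $\N_{T/R}$ is nontrivial of degree zero, so that $h^0(\N_{T/R}(B-b))<h^0(\N_{T/R}(B))$ for all $b\in B$.
\end{remark}

\section{Proof of Theorem \ref{thm:neg}(b)}\label{sec:neg}

Fix $m\geq1$ and $\ell>7m$. We write
\[ |\gamma|=\sum_i\gamma_i,\qquad|\gamma|_J=\sum_{i\in J}\gamma_i,\qquad W(\gamma)=\sum_i\gamma_i(\gamma_i+1), \]
and note that $W(\gamma)\geq2|\gamma|$. All triples below satisfy $0\leq\gamma_i\leq m$ and $\alpha\equiv\ell\pmod2$. By Lemma \ref{lem:base}(ii),
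\begin{equation}\label{eq:start}
(\alpha,\gamma,J)\text{ is realized whenever }|\gamma|=\ell\text{ and }\alpha>m.
\end{equation}

\begin{lemma}\label{lem:ind}
If $|\gamma|\geq\ell+3$, $|\gamma|_J<\ell-3m$ and $W(\gamma)\leq(\alpha-m)(\ell-7m)$, then $(\alpha,\gamma,J)$ is realized.
\end{lemma}

\begin{proof}
We use induction on $\kappa=|\gamma|-\ell$. The $\gamma_i$ with $i\notin J$ add up to more than $3m$, so there is a set $P$ of three indices outside $J$ with $\gamma_i>0$. We have $|\gamma|_{J\cup P}<\ell$. Let $J'\supset J\cup P$ be maximal with $|\gamma|_{J'}<\ell$. Then $|\gamma|_{J'}\geq\ell-m$, so the set $H=J'\setminus P$ satisfies $|\gamma|_H\geq\ell-4m>3m$.

Let $d\geq1$ be the least integer with $\sum_{i\in H}\min(d,\gamma_i)\geq3m$. Put $c_i=\min(d,\gamma_i)$ on $H$, $c_i=1$ on $P$, and $c_i=0$ elsewhere. Then $|c|\geq3m+3$. By the minimality of $d$,
\[ W(\gamma)-W(\gamma-c)\geq2\sum_{s=0}^{d-1}\sum_{i\in H}\big(\gamma_i-\min(s,\gamma_i)\big)>2d(\ell-7m). \]
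Hence
\begin{equation}\label{eq:W}
0\leq W(\gamma-c)<(\alpha-2d-m)(\ell-7m),
\end{equation}
and in particular $\alpha-2d>m$.

By Proposition \ref{prop:glue} and Lemma \ref{lem:base}(i), it suffices to realize $(\alpha-2d,\gamma-c',J')$ for some $c'$ with $0\leq c_i'\leq c_i$ for all $i$ and $c'_i=1$ on $P$. There are three cases.

If $\kappa\leq|c|$, choose $c'$ with $|c'|=\kappa$ and apply \eqref{eq:start}.

If $\kappa\geq|c|+3$, take $c'=c$. We have $|\gamma-c|_{J'}<\ell-3m$, so by \eqref{eq:W} the induction hypothesis applies.

If $\kappa-|c|\in\{1,2\}$, then $W(\gamma-c)>2\ell$, and \eqref{eq:W} gives $\alpha-2d-2>m$. Choose $c'$ with $|c'|=\kappa-3\geq3m$, and set $\gamma'=\gamma-c'$. Then $|\gamma'|=\ell+3$ and $|\gamma'|_{J'}<\ell-3m$. Pick a set $P'$ of three indices outside $J'$ with $\gamma_i'>0$. The triple $(\alpha-2d-2,\gamma'-\mathbf 1_{P'},J'\cup P')$ is realized by \eqref{eq:start}. Proposition \ref{prop:glue}, with a cover of degree one, then realizes $(\alpha-2d,\gamma',J')$.
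\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}(b)]
A regular component has dimension $\chi(L)-\delta$, so the condition is necessary. Conversely, by Proposition \ref{prop:std}(ii) and (iii), it suffices to find points $y_i$ and a curve $\Gamma\equiv\alpha\s+\beta\f$ satisfying (R1) and (R2).

If $k\leq-3$, apply Lemma \ref{lem:ind} with $J=\emptyset$. If $k\in\{-1,-2\}$, then $W(\gamma)>2\ell$, and \eqref{eq:range} gives $\alpha-2>m$. Let $P$ be a set of $-k$ indices with $\gamma_i>0$. The triple $(\alpha-2,\gamma-\mathbf 1_P,P)$ is realized by \eqref{eq:start}, and we conclude by Remark \ref{rem:small}.
\end{proof}

\section{Some examples}\label{sec:ex}

\begin{example}[Reducibility]\label{ex:red}
Let $L$ be admissible with $k>0$ and $\alpha\geq2$. To a curve in $V^\xi_{p_a(L)-1}(\tR)$ associate the image in $\Lambda=\pi_1(E)$ of the fundamental group of its normalization. This invariant, used in \cite{Bu} for $E\times\PP^1$, is locally constant. The construction of \S\ref{sec:key} can be carried out with any oriented basis of $\Lambda$, so every sublattice with cyclic quotient of order $\alpha$ occurs. Hence $V^\xi_{p_a(L)-1}(\tR)$ has at least $\alpha\prod_{p\mid\alpha}(1+1/p)\geq3$ components, where $p$ runs over primes.
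\end{example}

\begin{example}[Superabundance for $k=0$]\label{ex:super}
Let $E$ be general and $n\geq1$. Let $0<\gamma_i<\alpha$, with $\alpha+\sum\gamma_i$ odd. Let $L'$, of class $\xi'$, be defined by $L'\cdot\f=4\alpha$, $L'\cdot\e_i=4\gamma_i$ and $K_{\tR}\cdot L'=0$. By Theorem \ref{thm:neg}(a), $L'$ is big and nef and $V=V^{\xi'}_{p_a(L')-1}(\tR)$ has isolated points. We show that $V$ also has a component of positive dimension.

First take the $y_i$ on $T$, and $u$ as in \eqref{eq:u} with $n$ factors satisfying (N). For general $\lambda\in\CC^*$, the map $x\mapsto(x,\lambda u(x))$ on $\CC/(2\alpha\ZZ+2\tau\ZZ)$ gives a curve of class $\xi'$. Its branches are $\pm\lambda^{\pm1}u(x+a)$, for $0\leq a<\alpha$. By (N), the branches with a given exponent of $\lambda$ form only nodes, and these lie over a finite subset of $E$ independent of $\lambda$. Branches with different exponents meet only where some $\Phi_{a-b}(x+b)$ equals $\pm\lambda^{\pm2}$. As $\lambda$ is general, they meet transversely and not over that finite set. So we get a one-dimensional family of nodal curves of genus one.

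The coordinate $w/u(x)$ defines a birational morphism $\tR\times_EE'\to R'=\Sym^2(E')$, which contracts one component of each reducible fiber. Our curves are the images in $\tR$ of the general members of the pencil $|-2K_{R'}|$. Now $R'$ is the projectivization of a stable rank two bundle on $E'$. Stability is open, and this projectivization is unique \cite{At}. So the contraction onto $R'$ and the pencil persist when the $y_i$ move off $T$. The images of the general members remain nodal, which proves the claim.
\end{example}

\begin{example}[Failure of the dimension count for $k<0$]\label{ex:empty}
Let $n=1$. The strict transform $F$ of the member of $|2T|$ through $y_1$ is a smooth elliptic curve of class $4\s-2\f-\e_1$. Its Severi variety is thus nonempty, although its expected dimension is $-1$.

On the other hand, let $L$ have $\ell=1$, $\gamma_1=3$ and $\alpha\geq11$ odd. Then $L$ is admissible and $\chi(L)=(\alpha-11)/2\geq0$. But $L\cdot F=2\ell-\gamma_1<0$, so all Severi varieties of $L$ are empty. Some lower bound for $\ell$ in terms of $m$ is therefore needed in Theorem \ref{thm:neg}(b).
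\end{example}

\end{document}
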